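\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Soliton expansion for the coupled Klein--Gordon equation]{Soliton expansion of the general solution of the coupled negative first order Klein--Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $N$-soliton formula for the coupled negative first order Klein--Gordon (CNKG) equation is extended to a convergent representation of every solution with square-integrable data on a half-line. The number of components is arbitrary, and nothing is assumed about the spectrum of the data. The soliton eigenvalues are prescribed in advance, and the norming constants are read from a Gram matrix of Jost vectors. The solitons converge for all data, uniformly for $t\ge0$, if and only if the eigenvalues violate the Blaschke condition. If the mass has a finite first moment, the error is the smallest possible for these eigenvalues, up to a factor independent of $N$. Equally spaced imaginary eigenvalues give the optimal order $N^{-m}$ for compactly supported $C^m$ data.
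\end{abstract}

\maketitle

\section{Introduction}

Sabaz, Gahramanov and Ismailov [1] applied the Gelfand--Levitan--Marchenko (GLM) equation to a two-component negative order system, continuing the scalar study [2]. Their main theorem gives the solution in closed form when the data are reflectionless and have finitely many simple imaginary eigenvalues. We show that the same formula, with suitable norming constants, converges to the solution for arbitrary square-integrable data.

For a row vector $q=(q_2,\dots,q_{n+1})$ the CNKG equation reads
\begin{equation}
q_{xt}=\gamma q+q\,\partial^{-1}(|q|^2)_t+q\,\partial^{-1}(q^\dagger q)_t,
\qquad \partial^{-1}=\int_x^\infty dx. \tag{1.1}
\end{equation}
The system of [1] is the case $n=2$. For $n=1$ one obtains the sharp-line Maxwell--Bloch system, and for real $q$ the sine-Gordon equation. We take $\gamma>0$ and $x,t\ge0$. Translation gives any half-line $x\ge x_0$, and time reversal gives the case $\gamma<0$, $t\le0$.

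Fix distinct points $\mu_1,\mu_2,\dots$ in the upper half-plane. To each $q_0\in L^2(\mathbb R_+)$ we attach an explicit $N$-soliton $q^{(N)}$ built on $\mu_1,\dots,\mu_N$. Let $q$ be the solution with data $q_0$. Theorem 1 states that $\sup_{t\ge0}\|q(t)-q^{(N)}(t)\|_{L^2(\mathbb R_+)}\to0$ for every $q_0$ exactly when
\begin{equation}
\sum_k\frac{\im\mu_k}{1+|\mu_k|^2}=\infty. \tag{1.2}
\end{equation}
The data may carry radiation, multiple eigenvalues, spectral singularities or infinitely many eigenvalues. Theorems 2 and 3 give error bounds for all time. The theorem of [1] is the case in which the expansion terminates.

The widest families of explicit solutions that we know for equations of this type come from the vectorial Darboux transformations of M\"uller-Hoissen [3] and M\"uller-Hoissen and Ye [4]. They include multiple poles and matrix potentials, and [4] also indicates an operator version. Half-line potentials with rational Weyl functions are described in [5, 6]. The soliton formula of Proposition 7 belongs to this known theory, which produces special solutions. For $n=1$, Li and Miller [7] solve the Cauchy problem for Schwartz data that vanish on a half-line and have neither eigenvalues nor spectral singularities. Limits of reflectionless solutions were studied for the KdV equation by Marchenko [8]. To our knowledge, Theorems 1--3 are new even for $n=1$.

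Several ideas below have earlier sources. Our expansion is a nonlinear form of the Takenaka--Malmquist series, and interpolation by lossless factors with prescribed zeros follows Dewilde and Dym [9]. The absence of a common inner factor in Proposition 3 is the continuous form of a property of the discrete nonlinear Fourier transform [10, 11]. The index in Theorem 3 is modelled on Newman's M\"untz--Jackson theorem [12].

Section 2 gives the Lax pair and the conservation law. Section 3 proves estimates and a factorization principle for the Jost vector. Section 4 treats the time evolution, proves the three theorems and gives examples.

\section{Lax Pair}

\textbf{2.1. Zero-curvature representation:}

Matrices of order $n+1$ are split into blocks of sizes $1$ and $n$. Let $e_1=(1,0,\dots,0)^T$ and $\Pi=e_1e_1^\dagger$, and write $A^\perp=I-A$. For smooth $q$ decaying as $x\to\infty$, put
\[
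Q=\begin{pmatrix}0&q\\-q^\dagger&0\end{pmatrix},\qquad
\gamma\rho=\begin{pmatrix}\gamma+\partial^{-1}(|q|^2)_t&-q_t\\-q_t^\dagger&-\partial^{-1}(q^\dagger q)_t\end{pmatrix}.
\]
Then (1.1) is equivalent to
\begin{equation}
Q_t=-\gamma[\Pi,\rho],\qquad \rho_x=[Q,\rho],\qquad \rho\to\Pi\quad(x\to\infty). \tag{2.1}
\end{equation}
Indeed, the first equation and the diagonal blocks of the second reproduce the definition of $\rho$. The upper right block of the second is $q_{xt}=\gamma(\rho_{11}q-q\rho_{22})$, which is (1.1). The spectrum of $\rho$ does not depend on $x$, so $\rho$ is an orthogonal projection of rank one.

The two equations in (2.1) express the compatibility of
\begin{equation}
w_x=(Q+z\Pi^\perp)w,\qquad w_t=\frac{\gamma}{z}\rho^\perp w. \tag{2.2}
\end{equation}
With $z=2i\mu$, the first equation is the Manakov problem [13] for $e^{-i\mu x}w$.

From now on a \emph{solution} is a function $q\in C([0,\infty);L^2(\mathbb R_+))$ for which there is a measurable field $\rho$ of rank-one orthogonal projections such that:
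\begin{itemize}
\item $q(t)=q(0)-\gamma\int_0^t\rho_{12}\,ds$;
\item for almost every $t$, $\rho$ is locally absolutely continuous in $x\ge0$ and $\rho_x=[Q,\rho]$;
\item $\int_0^T(1-\rho_{11}(x,t))\,dt\to0$ as $x\to\infty$, for every $T$.
\end{itemize}

\medskip
\textbf{2.2. Conservation law:}

For a potential $q$ define its tail and its first moment by
\[
M(x)^2=\int_x^\infty|q|^2dy,\qquad \kappa=\int_0^\infty M^2dx=\int_0^\infty x|q|^2dx\in[0,\infty].
\]

\begin{proposition}
Every solution satisfies
\begin{equation}
M(x,t)^2+\gamma\int_0^t(1-\rho_{11}(x,s))\,ds=M(x,0)^2. \tag{2.3}
\end{equation}
In particular, $M(x,t)$ and $\kappa(t)$ do not increase with $t$.
\end{proposition}

\begin{proof}
By (2.1), $(|q|^2)_t=-2\gamma\re(\rho_{12}q^\dagger)=-\gamma(\rho_{11})_x$. Integrate over $[x,L]\times[0,t]$ and let $L\to\infty$.
\end{proof}

\section{Manakov Spectral Problem}

Time is fixed in this section. Let $H^2$ and $H^\infty$ be the Hardy spaces of $\re z>0$, with scalar, vector or matrix values [14]. For potentials, $\|\cdot\|$ is the norm of $L^2(\mathbb R_+)$. For functions of $z$ we put $\|f\|^2=\frac1{2\pi}\int|f(iy)|^2dy$, using the Hilbert--Schmidt norm for matrices. A function in $H^\infty$ is \emph{inner} if its boundary values are isometries. An inner function is contractive.

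We use three standard facts. The reproducing kernel of $H^2$ is $1/(z+\bar\zeta)$. A function in $H^\infty$ with square-integrable boundary values lies in $H^2$. Finally,
\begin{equation}
\int f(iy)g(iy)\,dy=0\qquad(f,g\in H^2). \tag{3.1}
\end{equation}

\medskip
\textbf{3.1. Jost functions:}

For $x\le L$, let $R(x,L)$ carry the value at $L$ of a solution of the first equation in (2.2) to its value at $x$. Such solutions satisfy
\[
(|w|^2)_x=2\re z\,|\Pi^\perp w|^2,\qquad (|e^{-zx}w|^2)_x=-2\re z\,|e^{-zx}\Pi w|^2.
\]
Hence $R(x,L)$ and $e^{-z(L-x)}R(x,L)^{-1}$ are inner functions of $z$.

\begin{proposition}
For $q\in L^2(\mathbb R_+)$ the Jost vector $w(x)=\lim_{L\to\infty}R(x,L)e_1$ exists in $e_1+H^2$. It is inner, it depends continuously on $q$, and $\|w(x)-e_1\|=M(x)$.

Let $\tilde w$ be the Jost vector of a second potential $\tilde q$, multiplied by a finite Blaschke product $\theta$ with $\theta(\infty)=1$. Then $\|\tilde q\|\le\|\tilde w(0)-e_1\|$ and
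\begin{equation}
\int_0^L|q-\tilde q|^2dx\le2\exp\Big(2\int_0^LM^2dx\Big)\|w(0)-\tilde w(0)\|^2. \tag{3.2}
\end{equation}
If $\theta=1$ and $\kappa<\infty$, then also
\begin{equation}
\|w(x)-\tilde w(x)\|^2\le2e^{\kappa}\|q-\tilde q\|^2\qquad(x\ge0). \tag{3.3}
\end{equation}
Here $M$ and $\kappa$ refer to $q$ alone.
\end{proposition}

\begin{proof}
Suppose first that both potentials are smooth with bounded support. The blocks $a$ and $b$ of $w$ satisfy
\begin{equation}
a(x)=1-\int_x^\infty qb\,dy,\qquad b(x)=\int_x^\infty e^{-z(y-x)}q^\dagger a\,dy. \tag{3.4}
\end{equation}
Since $|w|\le1$, integration by parts gives first $w-e_1=O(1/z)$ and then $b=q^\dagger/z+O(z^{-2})$, uniformly for $x\ge0$ and $\re z\ge0$. The same holds for $\tilde w$ and $\tilde q$.

Write $\Delta q=q-\tilde q$, $\Delta w=w-\tilde w$, and so on. On the imaginary axis $\tilde Q+z\Pi^\perp$ is skew-Hermitian, so
\[
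(|\Delta w|^2)_x=2\re\big(\Delta w^\dagger\Delta Q\,w\big)
=-2\re(\Delta q\,\Delta b)+2\re\big(\Delta w^\dagger\Delta Q\,(w-e_1)\big).
\]
Closing the contour to the right gives $\frac1{2\pi}\int_{-Y}^Y\Delta b(iy)\,dy\to\frac12\Delta q^\dagger$, uniformly in $x$. Therefore $E(x)=\|\Delta w(x)\|^2$ satisfies
\begin{equation}
E'=-|\Delta q|^2+2\re\langle\Delta Q\,(w-e_1),\Delta w\rangle. \tag{3.5}
\end{equation}
For $q=0$ this reads $E'=-|\tilde q|^2$. It gives $\|\tilde q\|\le\|\tilde w(0)-e_1\|$ and, for $\theta=1$, the stated norm identity. For general $q$ the last term in (3.5) is then at most $2|\Delta q|M\sqrt E$ in modulus. Thus
\[
E'+\tfrac12|\Delta q|^2\le2M^2E,\qquad -E'\le2|\Delta q|^2+M^2E.
\]
Gronwall's inequality from $0$ gives (3.2). Applied from infinity, where $E$ vanishes if $\theta=1$, it gives (3.3).

By (3.3), the map $q\mapsto w$ extends continuously, uniformly in $x$, to $L^2$ potentials supported in a fixed interval. The extension is again the Jost vector, since $R$ depends continuously on $q$ for fixed $z$. For general $q$, let $w^L$ be the Jost vector of $q$ cut off at $L$. Unitarity of $R$ on the axis gives $\|w^L(x)-w^{L'}(x)\|\le M(L)$ for $L'>L$. So the limit exists, is inner, and is continuous in $q$. The norm identity and the integrated form of (3.5) survive both limits, and the inequalities follow from them as before.
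\end{proof}

\textbf{3.2. Analytical properties:}

We use the Toeplitz corona theorem [15, 16] in the following form. Let $w\in H^\infty$ be a column and let $c>0$. If all matrices
\[
\left[\frac{w(\zeta_j)^\dagger w(\zeta_k)-c^2}{\bar\zeta_j+\zeta_k}\right],\qquad\re\zeta_j>0,
\]
are positive semidefinite, then there is a row $\ell\in H^\infty$ with $\ell w=1$ and $|\ell|\le1/c$.

\begin{proposition}
Let $w=w(0)$ be the Jost vector of $q\in L^2(\mathbb R_+)$.

(a) The entries of $w$ have no nonconstant common inner factor. Consequently $w$ has no zeros, and a scalar meromorphic function $f$ with $fw\in H^\infty$ belongs to $H^\infty$.

(b) If $\kappa<\infty$, there is a row $\ell\in H^\infty$ with $\ell w=1$ and $|\ell|\le e^{\kappa/2}$.
\end{proposition}

\begin{proof}
(a) Let a scalar inner function $\theta$ divide $w$. Then $|\theta(z)|\ge|w(z)|\to1$ as $z\to+\infty$, so $\theta$ is coprime to every $e^{-zx}$. It divides $e^{-zx}w(x)=\big(e^{-zx}R(0,x)^{-1}\big)w$, and hence it divides $w(x)$. Thus $|\theta(z)|\ge|w(x,z)|$, which tends to $1$ as $x\to\infty$. So $\theta$ is constant.

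If $fw\in H^\infty$, then $f$ is a quotient of bounded functions. Its inner denominator, in lowest terms, divides $w$ and is therefore constant. Since $|f|=|fw|$ on the axis, Smirnov's maximum principle gives $f\in H^\infty$.

(b) Fix points $\zeta_k$ and numbers $c_k$, and put
\[
p(x)=\sum_{j,k}\bar c_jc_k\frac{w(x,\zeta_j)^\dagger w(x,\zeta_k)}{\bar\zeta_j+\zeta_k}.
\]
Then $\sqrt{p(x)}$ is the norm of the functional $F\mapsto\sum_kc_kF(\zeta_k)w(x,\zeta_k)$ on rows $F\in H^2$. By (2.2),
\[
p'(x)=\Big|\sum_kc_kb(x,\zeta_k)\Big|^2.
\]
For a unit row $\eta\in\mathbb C^n$ take $F=(\eta b,(1-a)\eta)$, with $a,b$ evaluated at $x$. Then $Fw(x)=\eta b$ and $\|F\|\le\|w(x)-e_1\|=M(x)$. It follows that $p'\le M^2p$. Hence
\[
p(0)\ge e^{-\kappa}p(\infty)=e^{-\kappa}\sum_{j,k}\frac{\bar c_jc_k}{\bar\zeta_j+\zeta_k},
\]
and the Toeplitz corona theorem applies with $c=e^{-\kappa/2}$.
\end{proof}

\textbf{3.3. Factorization of the scattering data:}

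Let $\varphi$ be a scalar inner function and let $w\in e_1+H^2$ be an inner column. A \emph{$\varphi$-factor} of $w$ is a square inner matrix $D$ with $D-I\in H^2$ such that
\[
\varphi D^{-1},\qquad\varphi^{-1}\Lambda^2D,\qquad v=D^{-1}w
\]
belong to $H^\infty$. Here $\Lambda^2D$ is the matrix of $2\times2$ minors of $D$. These three functions are then inner, and $v-e_1\in H^2$. We call $v$ the \emph{quotient}. Both the time evolution and the soliton approximation will be factorizations of this kind.

\begin{proposition}
Let $w=w(0)$ be the Jost vector of $q$, and let $D$ be a $\varphi$-factor of $w$ with quotient $v$.

(a) $D$ is determined by $w$ and $\varphi$.

(b) $\|v-e_1\|^2=\|w-De_1\|^2=\|q\|^2-\|De_1-e_1\|^2$. If $D_j$ are $\varphi_j$-factors of $w$ and $\varphi_j\to0$ pointwise, then $\|v_j-e_1\|\to0$.

(c) If $\kappa<\infty$, then $\|v-e_1\|\le e^{\kappa/2}h$, where $h$ is the norm of the orthogonal projection of $w-e_1$ on $\varphi H^2$.

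(d) If $\kappa<\infty$ and $\tilde D$ is a $\varphi$-factor of any inner column $\tilde w\in e_1+H^2$, with quotient $\tilde v$, then
\[
\|v-\tilde v\|\le\big(1+\sqrt{n+1}\,e^{\kappa/2}\big)\|w-\tilde w\|.
\]
\end{proposition}

\begin{proof}
Let $D_i$ denote the $i$th row of $D$ in the next formula. Since $w_iD_{jk}-w_jD_{ik}=\sum_l(D_{il}D_{jk}-D_{jl}D_{ik})v_l$, we have
\begin{equation}
w_iD-wD_i\in\varphi H^\infty. \tag{3.6}
\end{equation}
On the axis $(w-e_1)^\dagger w=1-a$ and $(De_1-e_1)^\dagger D=e_1^\dagger(I-D)$. So (3.1) gives
\begin{equation}
w-e_1\perp wH^2,\qquad De_1-e_1\perp DH^2. \tag{3.7}
\end{equation}

(a) Let $\tilde D$ be a second $\varphi$-factor of $w$, and put $X=\tilde D^{-1}D$. Multiplying (3.6) by $\tilde D^{-1}$ shows that $w_iX\in H^\infty$ for all $i$. By Proposition 3(a), $X\in H^\infty$. The same holds for $X^{-1}$, which equals $X^\dagger$ on the axis. So $X$ is constant. Since $X-I$ is square-integrable, $X=I$.

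(b) We have $w-De_1=D(v-e_1)\in DH^2$. The identities now follow from (3.7) and $\|w-e_1\|=\|q\|$.

For the second claim, take any subsequence along which $D_je_1-e_1$ converges weakly in $H^2$, say to $y-e_1$. Then $|y|\le1$. Also
\[
|w\wedge D_je_1|=|(\Lambda^2D_j)(v_j\wedge e_1)|\le|\varphi_j|\to0.
\]
Thus $y=fw$ for a scalar $f$, and $f\in H^\infty$ by Proposition 3(a). On the axis $|1-f|=|w-y|$, so $1-f\in H^2$. Using (3.7) twice, we get
\[
\|w-D_je_1\|^2=\langle w-D_je_1,w-e_1\rangle\to\langle(1-f)w,w-e_1\rangle=0.
\]
Every subsequence has such a further subsequence, so the whole sequence converges.

(c) Take $\ell$ from Proposition 3(b). Multiplying (3.6) by $\ell_i$ and summing gives
\begin{equation}
D=w\ell D+\varphi Y,\qquad Y\in H^\infty. \tag{3.8}
\end{equation}
On the axis $I-w\ell$ annihilates the unit vector $w$, and for $\xi\perp w$ we have
\[
|(I-w\ell)\xi|^2=|\xi|^2+|\ell\xi|^2\le|\ell|^2|\xi|^2.
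\]
So the operator norm of $Y$ is at most $e^{\kappa/2}$. For $\xi\in H^2$, (3.7) and (3.8) give
\[
\langle v-e_1,\xi\rangle=\langle w-e_1,D\xi\rangle=\langle w-e_1,\varphi Y\xi\rangle.
\]
The last expression is at most $he^{\kappa/2}\|\xi\|$ in modulus.

(d) Put $\Delta=w-\tilde w$, $X=\tilde D^{-1}D$ and $J=(\ell\Delta)I-\Delta\ell$. Apply (3.6) to $\tilde w$ and $\tilde D$, multiply by $\ell_i$ and sum. This gives $(I-w\ell-J)\tilde D\in\varphi H^\infty$. Multiply this relation by $D^{-1}$, and multiply (3.8) by $\tilde D^{-1}$. We obtain
\[
X^{-1}-D^{-1}J\tilde D\in H^\infty,\qquad X-\tilde D^{-1}\Delta\ell D\in H^\infty.
\]
The squared Hilbert--Schmidt norms of $\Delta\ell$ and $J$ are $|\ell|^2|\Delta|^2$ and
\[
(n-1)|\ell\Delta|^2+|\ell|^2|\Delta|^2\le n|\ell|^2|\Delta|^2.
\]
Hence the parts of the square-integrable functions $X-I$ and $X^\dagger-I$ orthogonal to $H^2$ have squared norms at most $e^\kappa\|\Delta\|^2$ and $ne^\kappa\|\Delta\|^2$. The second part is the adjoint of the $H^2$ part of $X-I$. Therefore $\|X-I\|^2\le(n+1)e^\kappa\|\Delta\|^2$. Finally, $v-\tilde v=(I-X)v+\tilde D^{-1}\Delta$, and $|v|=1$ on the axis.
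\end{proof}

\section{Explicit Solutions and the Soliton Expansion}

\textbf{4.1. Evolution of the Jost vector:}

For a solution $q$, let $w^t$ be the Jost vector of $q(t)$ at $x=0$.

\begin{proposition}
The solution of $D_t=-\frac\gamma zD\rho^\perp(0,t)$, $D(0)=I$, is an $e^{-\gamma t/z}$-factor of $w^0$ with quotient $w^t$. Consequently a solution is determined by its initial value, and $\|q(t)\|\to0$ as $t\to\infty$.
\end{proposition}

\begin{proof}
Put $\varphi=e^{-\gamma t/z}$. Each of $D$, $\varphi D^{-1}$ and $\varphi^{-1}\Lambda^2D$ solves a linear equation whose coefficient is $-\gamma/z$ times a nonnegative matrix. These matrices are $\rho^\perp$, $\rho$, and $\rho^\perp\otimes I+I\otimes\rho^\perp-I$ on $\Lambda^2\mathbb C^{n+1}$. The last is nonnegative because $\rho$ has rank one. So all three functions are inner. On the axis, in operator norm,
\begin{equation}
|D-I|\le\min(2,\gamma t/|z|), \tag{4.1}
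\end{equation}
and hence $D-I\in H^2$.

Let $R=R(0,L)$ at time $t$. By (2.1),
\[
\big(R(0,x)\rho^\perp R(x,L)\big)_x=\frac z\gamma R(0,x)Q_tR(x,L).
\]
Therefore, for almost every $t$,
\[
R_t=-\int_0^LR(0,x)Q_tR(x,L)\,dx=\frac\gamma z\big(\rho^\perp(0,t)R-R\rho^\perp(L,t)\big).
\]
Define $D^L$ like $D$, with $\rho(L,t)$ in place of $\rho(0,t)$. The last equation gives $D(t)R|_t=R|_{t=0}D^L(t)$. Since $|\rho^\perp e_1|^2=1-\rho_{11}$, the boundary condition implies $D^L(t)e_1\to e_1$ as $L\to\infty$. Applying the identity to $e_1$ gives $D(t)w^t=w^0$.

Uniqueness follows from Proposition 4(a) and (3.2). Decay follows from Proposition 4(b), since $\|q(t)\|=\|w^t-e_1\|$.
\end{proof}

\begin{proposition}
If the initial values of solutions $q^j$ converge to $q_0$ in $L^2(\mathbb R_+)$, then there is a solution $q$ with $q(0)=q_0$, and $\sup_{t\ge0}\|q^j(t)-q(t)\|\to0$.
\end{proposition}

\begin{proof}
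Pass to a subsequence along which $\rho^j(0,\cdot)$ converges weak-$*$ in $L^\infty$ to some $\rho^\infty$. For each $z\ne0$ the matrices $D_j(t)$ of Proposition 5 converge locally uniformly in $t$. This follows from the Arzel\`a--Ascoli theorem and uniqueness for the limiting linear equation. Moreover,
\[
\|w_j^t-w_k^t\|\le\|w_j^0-w_k^0\|+\|D_j(t)-D_k(t)\|.
\]
The right side tends to zero uniformly for $t\le T$, by Proposition 2, (4.1) and dominated convergence. By (3.2), $q^j$ is a Cauchy sequence in $C([0,T];L^2(0,L))$ for every $L$. The tails are uniformly small by (2.3). Thus $q^j\to q$ in $C([0,T];L^2(\mathbb R_+))$ for every $T$.

We have $\rho^j(x,t)=G_j\rho^j(0,t)G_j^\dagger$, where $(G_j)_x=Q^jG_j$ and $G_j|_{x=0}=I$. The unitary matrices $G_j$ converge locally uniformly to the corresponding matrix $G$ for $q$. So $q$ and $\rho=G\rho^\infty G^\dagger$ satisfy both differential equations in (2.1). Passing to the limit in (2.3) gives
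\[
\gamma\int_0^T(1-\rho_{11}(x,t))\,dt\le\int_x^\infty|q_0|^2dy\to0\qquad(x\to\infty).
\]
Now $\rho^\infty\ge0$, $\tr\rho^\infty=1$, and the largest eigenvalue of $\rho^\infty(t)$ is at least $\rho_{11}(x,t)$. That eigenvalue therefore equals $1$ for almost every $t$. So $\rho$ is a rank-one projection and $q$ is a solution.

By uniqueness the whole sequence converges on each $[0,T]$. For $t\ge T$, (2.3) gives $\|q^j(t)-q(t)\|\le\|q^j(T)\|+\|q(T)\|$. Since $\|q(T)\|\to0$, the convergence is uniform for $t\ge0$.
\end{proof}

\textbf{4.2. $N$-soliton solutions:}

Put $z_k=2i\bar\mu_k$, so that $\re z_k=2\im\mu_k>0$, and let
\[
Z=\operatorname{diag}(z_1,\dots,z_N),\qquad B_N(z)=\prod_{k=1}^N\frac{z-z_k}{z+\bar z_k}.
\]
The orthogonal complement $\mathcal K_N$ of $B_NH^2$ consists of the combinations of $1/(z+\bar z_k)$, $k\le N$, with vector coefficients.

Take an $N\times(1+n)$ matrix $(\alpha_0,\Theta)$ with no zero row. Set $\alpha=e^{xZ+\gamma tZ^{-1}}\alpha_0$ and $\Phi=(\alpha,\Theta)$, with rows $\Phi_k$. Define
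\begin{equation}
\tilde q=\alpha^\dagger\Omega^{-1}\Theta,\qquad\Omega_{jk}=\frac{\Phi_j\Phi_k^\dagger}{z_j+\bar z_k},\qquad W=I+\Phi^\dagger\Omega^{-1}(z-Z)^{-1}\Phi. \tag{4.2}
\end{equation}
The matrix $\Omega$ is the Gram matrix of the independent functions $\Phi_ke^{-z_ks}$, $s>0$. So $\Omega>0$, and $\tilde q$ is smooth on $\mathbb R^2$.

\begin{proposition}
The function $\tilde q$ is a solution, and $B_NW$ is inner. The column $B_NWe_1$ is the Jost vector of $\tilde q$ multiplied by a subproduct $\theta$ of $B_N$ that does not depend on $x$ or $t$. This Jost vector lies in $e_1+\mathcal K_N$.
\end{proposition}

\begin{proof}
Put $X=\Omega^{-1}\Phi$ and $\Gamma=\Phi^\dagger X$. From $Z\Omega+\Omega Z^\dagger=\Phi\Phi^\dagger$ we get
\begin{equation}
XX^\dagger=\Omega^{-1}Z+Z^\dagger\Omega^{-1}=(z+Z^\dagger)\Omega^{-1}-\Omega^{-1}(z-Z). \tag{4.3}
\end{equation}
Multiplying out with (4.3) shows that
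\begin{equation}
W(z)^{-1}=I-\Phi^\dagger(z+Z^\dagger)^{-1}X=W(-\bar z)^\dagger. \tag{4.4}
\end{equation}
So $B_NW$ is inner.

The matrix $Q$ of $\tilde q$ is $[\Pi,\Gamma]$. Since $\Omega_x=\alpha\alpha^\dagger$ and $\Phi_x=Z\Phi\Pi$, (4.3) gives $X_x^\dagger=QX^\dagger-\Pi X^\dagger Z$. Let $g=(z-Z)^{-1}\alpha$ and $f=We_1=e_1+X^\dagger g$. Using $g_x=Zg=zg-\alpha$ and $Qe_1=-\Pi^\perp X^\dagger\alpha$, we find
\[
f_x=Q(f-e_1)+\Pi^\perp X^\dagger(zg-\alpha)=(Q+z\Pi^\perp)f.
\]
Put $\eta=Z^{-1}\alpha$, $u=f|_{z=0}=e_1-X^\dagger\eta$ and $\rho=uu^\dagger$. Then $|u|=1$ and $\rho_x=[Q,\rho]$. Since $\alpha_t=\gamma\eta$ and $\Omega_t=\gamma\eta\eta^\dagger$,
\[
\Gamma_t=\gamma\big(e_1\eta^\dagger X+X^\dagger\eta e_1^\dagger-X^\dagger\eta\eta^\dagger X\big)=\gamma(\Pi-\rho).
\]
Hence $Q_t=-\gamma[\Pi,\rho]$.

Neither $W$ nor $\Gamma$ changes when a row of $\Phi$ is multiplied by a nonzero number. Divide each row with $\alpha_k\ne0$ by $\alpha_k$. As $x\to\infty$ these rows tend to $(1,0)$ exponentially, uniformly for $t\ge0$. The other rows are the constants $(0,\Theta_k)$. The limit of $W$ is therefore block diagonal and independent of $t$. So $\tilde q$ decays exponentially, $\rho\to\Pi$, and $B_NWe_1\to\theta e_1$. Here $\theta$ is rational and inner, $\theta(\infty)=1$, and its poles are simple and lie among the $-\bar z_k$. Thus $\theta$ is a subproduct of $B_N$.

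Letting $L\to\infty$ in $f(x)=R(x,L)f(L)$ identifies the Jost vector with $(B_N/\theta)We_1$. It is rational, analytic for $\re z\ge0$, equal to $e_1$ at infinity, and has at most simple poles at the $-\bar z_k$. So it lies in $e_1+\mathcal K_N$.
\end{proof}

\begin{remark}
If no $\alpha_k$ vanishes, (4.2) is the GLM solution of [1]. Let $C$ have the rows $C_k=\Theta_k/\alpha_k$, and put $S_{jk}=1/(z_j+\bar z_k)$ and $G_{jk}=S_{jk}C_jC_k^\dagger$. Then $\tilde q=\mathbf 1^T(S+G)^{-1}C$, where $\mathbf 1=(1,\dots,1)^T$. With $\nu=\mathbf 1^TS^{-1}$, the identity $ZS+SZ^\dagger=\mathbf 1\mathbf 1^T$ gives $(S^{-1})_{jk}=\bar\nu_j\nu_kS_{kj}$. After renaming $\nu_kC_k$ as $C_k$, the formula becomes
\[
\tilde q=\mathbf 1^T(I+GS^T)^{-1}C,\qquad C_k=C_k(0,0)\,e^{-z_kx-\gamma t/z_k}.
\]
This is what the degenerate GLM equation [1, (4.2)] yields. A row with $\alpha_k=0$ or $\Theta_k=0$ is a limiting case in which one soliton has moved to infinity.
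\end{remark}

We now choose the norming constants. Let $w$ be the Jost vector at $x=0$ of $q_0\in L^2(\mathbb R_+)$, and set
\begin{equation}
V=\big(w(z_1),\dots,w(z_N)\big),\quad P_{jk}=\frac{w(z_j)^\dagger w(z_k)}{\bar z_j+z_k},\quad(\alpha_0,\Theta)=P^{-1}V^\dagger. \tag{4.5}
\end{equation}
Since $w$ has no zeros, the Gram matrix $P$ is positive definite. The identity $Z^\dagger P+PZ=V^\dagger V$ shows that $\Omega(0,0)=P^{-1}$. In particular, $(\alpha_0,\Theta)$ has no zero row. Let $q^{(N)}$ be the soliton (4.2) with these constants, and put
\[
\varepsilon_N^2=\|q_0\|^2-\tr\big(\Pi^\perp VP^{-1}V^\dagger\big).
\]

\begin{theorem}
For every $q_0\in L^2(\mathbb R_+)$ the CNKG equation has exactly one solution $q$ with $q(0)=q_0$.

(a) If (1.2) holds, then $\varepsilon_N\to0$ and
\[
\lim_{N\to\infty}\ \sup_{t\ge0}\|q(t)-q^{(N)}(t)\|=0.
\]

(b) If (1.2) fails, some $q_0$ is not an $L^2(\mathbb R_+)$ limit of initial values of solitons (4.2) built on the $\mu_k$, whatever their norming constants.
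\end{theorem}

\begin{proof}
We first show that $D_N=B_NW|_{x=t=0}$ is a $B_N$-factor of $w$. It is rational and inner, with $D_N(\infty)=I$. By (4.4), $B_ND_N^{-1}=W^{-1}\in H^\infty$. The residues of $W$ have rank at most one, so $\Lambda^2W$ has at most simple poles. Hence $B_N^{-1}\Lambda^2D_N=B_N\Lambda^2W\in H^\infty$.

At the origin $X=V^\dagger$. Let $\delta_k$ be the $k$th coordinate vector of $\mathbb C^N$. By (4.3), $XX^\dagger\delta_k=(z_k+Z^\dagger)\Omega^{-1}\delta_k$. So (4.4) gives
\[
W^{-1}(z_k)w(z_k)=X^\dagger\delta_k-\Phi^\dagger\Omega^{-1}\delta_k=0.
\]
Thus $D_N^{-1}w=W^{-1}w/B_N\in H^\infty$, as required.

On the axis $|D_Ne_1-e_1|^2=2\re(1-e_1^\dagger D_Ne_1)$. Since $\tr\Gamma=2\sum_k\re z_k$,
\[
1-e_1^\dagger D_Ne_1=\tr(\Pi^\perp\Gamma)/z+O(z^{-2}).
\]
Closing the contour gives $\|D_Ne_1-e_1\|^2=\tr(\Pi^\perp\Gamma)$. At the origin $\Gamma=VP^{-1}V^\dagger$. Proposition 4(b) now yields
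\begin{equation}
\varepsilon_N=\|w-D_Ne_1\|,\qquad\|D_Ne_1-e_1\|\le\|q_0\|. \tag{4.6}
\end{equation}

(a) Under (1.2), $B_N\to0$ pointwise, so $\varepsilon_N\to0$ by Proposition 4(b). By Proposition 7 we may apply Proposition 2 with $\tilde w(0)=D_Ne_1$. It gives $q^{(N)}(0)\to q_0$ in every $L^2(0,L)$, and $\|q^{(N)}(0)\|\le\|q_0\|$. Hence the convergence holds in $L^2(\mathbb R_+)$. Proposition 6 gives a solution $q$ and the uniform convergence. Since sequences satisfying (1.2) exist, this proves existence for all data. Uniqueness is in Proposition 5.

(b) Let $B$ be the infinite Blaschke product with zeros $z_k$. By Proposition 7, the Jost vectors of all the solitons in question lie in the closed set $e_1+(BH^2)^\perp$. Take $\zeta$ with $\re\zeta>0$ and $B(\zeta)\ne0$. Let $q_0$ be the initial value of a nonzero one-soliton with parameter $\zeta$. Its block $b$ is a nonzero vector times $1/(z+\bar\zeta)$, which is not orthogonal to $BH^2$. The claim follows because the Jost vector is continuous in the potential.
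\end{proof}

The relation $\varepsilon_N\to0$ is the Parseval identity of the expansion. The next theorem shows that $\varepsilon_N$ controls the error at all times. Define
\[
d_N=\inf\|q_0-\tilde q(0)\|,\qquad h_N=\operatorname{dist}(w-e_1,\mathcal K_N),
\]
where the infimum runs over all solitons (4.2) built on $\mu_1,\dots,\mu_N$.

\begin{theorem}
Suppose that $\kappa=\int_0^\infty x|q_0|^2dx<\infty$. For every $N$ and all distinct $\mu_1,\dots,\mu_N$,
\begin{equation}
\sup_{t\ge0}\|q(t)-q^{(N)}(t)\|\le2\sqrt{n+2}\,e^{3\kappa/2}\varepsilon_N,\qquad
\varepsilon_N\le e^{\kappa/2}h_N\le\sqrt2\,e^{\kappa}d_N. \tag{4.7}
\end{equation}
In particular,
\[
d_N\le\sup_{t\ge0}\|q(t)-q^{(N)}(t)\|\le\sqrt{8(n+2)}\,e^{5\kappa/2}\,d_N.
\]
\end{theorem}

\begin{proof}
Let $\tilde w^t=B_NWe_1$ at the point $(0,t)$. By Proposition 7 it is the Jost vector of $q^{(N)}(t)$ times a fixed $\theta$. By Proposition 5, $w^t$ and $\tilde w^t$ are the quotients of $w^0$ and $\tilde w^0$ by $e^{-\gamma t/z}$-factors. Proposition 4(d) and (4.6) give
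\[
\|w^t-\tilde w^t\|\le\big(1+\sqrt{n+1}\,e^{\kappa/2}\big)\varepsilon_N\le\sqrt{2(n+2)}\,e^{\kappa/2}\varepsilon_N.
\]
Apply (3.2) at time $t$ with $L\to\infty$, and use $\kappa(t)\le\kappa$. This proves the first inequality in (4.7). The second is Proposition 4(c) with $\varphi=B_N$. The third follows from (3.3), because the Jost vector of every competing soliton lies in $e_1+\mathcal K_N$.
\end{proof}

If $q_0$ is itself a soliton built on $\mu_1,\dots,\mu_N$, then $d_N=0$ and $q=q^{(N)}$. For $n=2$ and imaginary $\mu_k$ this is the situation of [1, Theorem 2].

\begin{remark}
Let $q_0\in L^2(\mathbb R)$. By uniqueness, the solutions on the half-lines $x\ge-j$ agree on their overlaps. The family (4.2) is invariant under translation. Under (1.2) we can therefore choose for each $j$ a soliton with error below $1/j$ on $x\ge-j$. This single sequence converges to the solution in $L^2(x_0,\infty)$ for every $x_0$, uniformly for $t\ge0$.
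\end{remark}

\textbf{4.3. Rate of convergence:}

\begin{theorem}
Let $m\ge1$ be an integer.

(a) Let $q_0\in C^m([0,\infty))$ vanish for $x\ge L$, and let $\delta>0$. Then
\[
\sup_{t\ge0}\|q(t)-q^{(N)}(t)\|\le C\beta_N,\qquad\beta_N=\max_{\re z=\delta}\frac{|B_N(z)|}{|z|^m},
\]
where $C$ depends only on $n,m,\delta,L$ and a bound for $\|q_0\|_{C^m}$.

(b) There is $c_m>0$ such that, for any distinct $\mu_1,\dots,\mu_N$, some $q_0$ supported in $[0,1]$ with $\|q_0\|_{C^m}\le1$ has $d_N\ge c_mN^{-m}$.
\end{theorem}

\begin{proof}
(a) By (4.7) it suffices to bound $h_N$. Equations (3.4) are solved by the triangular representation $b(x,z)=\int_x^\infty F(x,u)e^{-z(u-x)}du$, where
\[
F(x,u)=q_0^\dagger(u)-\int_x^uq_0^\dagger(\xi)\int_\xi^\infty q_0(y)F(y,y+u-\xi)\,dy\,d\xi.
\]
This is a Volterra equation in $x$. Its Neumann series converges uniformly and vanishes for $u\ge L$. Termwise differentiation shows that $\partial_u^jF$, $j\le m$, solves the same equation with free term $f_j(u)$, where
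\[
f_0=q_0^\dagger,\qquad f_{j+1}(u)=f_j'(u)-q_0^\dagger(u)\int_u^\infty q_0f_j\,dy,\qquad f_j\in C^{m-j}.
\]
With the first equation in (3.4), this shows that $w-e_1$ is the Laplace transform of a function $K\in C^m([0,\infty))$ vanishing for $s\ge L$. Its $C^m$ norm is bounded in terms of the stated quantities.

Write $K(s)=\sum_{j=1}^mc_je^{-(\delta+j)s}+K_0(s)$, choosing the vectors $c_j$ so that $K_0$ and its first $m-1$ derivatives vanish at $0$. Then $e^{\delta s}K_0$, extended by zero to $s<0$, has $m$ square-integrable derivatives. Let $\eta\in H^2$ have norm one, and let $\hat K_0$ be the Laplace transform of $K_0$. Plancherel's theorem gives
\[
|\langle\hat K_0,B_N\eta\rangle|=\frac1{2\pi}\Big|\int(B_N\eta)(\delta+iy)^\dagger\hat K_0(-\delta+iy)\,dy\Big|\le C\beta_N.
\]
The $j$th exponential contributes at most $|c_j|\,|B_N(\delta+j)|\,|\eta(\delta+j)|$. This is also at most $C\beta_N$, by the maximum principle for $B_N/z^m$ in $\re z\ge\delta$. Taking the supremum over $\eta$ gives $h_N\le C\beta_N$.

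(b) Fix a nonzero real $\chi\in C_c^\infty(0,1)$ with $\|\chi\|_{C^m}\le\frac14$. Let the only nonzero component of $q_0$ be
\[
(2N)^{-m}\sum_{j=0}^{2N-1}\pm\chi(2Nx-j).
\]
Then $\|q_0\|_{C^m}\le\frac14$ and $\|q_0\|=(2N)^{-m}\|\chi\|$. The $2N$ terms are orthogonal and have equal norms. Averaged over the signs, the squared projection of their sum on an $N$-dimensional space is at most $\|q_0\|^2/2$. So for some signs the Laplace transform of $q_0^\dagger$ has distance at least $\|q_0\|/\sqrt2$ from $\mathcal K_N$.

By (3.4), $b(0)$ differs from this transform by at most $\|q_0\|_{L^1}\sup_y\|a(y)-1\|\le\|q_0\|/4$. Thus $h_N\ge\|q_0\|/3$. Since $\kappa\le1/16$, (4.7) gives $d_N\ge\|q_0\|/6$.
\end{proof}

\textbf{4.4. Examples:}

\textbf{a) One soliton.} Let $N=1$ and $\mu_1=i\sigma$, so that $z_1=2\sigma$. Let $a,b$ be the blocks of $w(2\sigma)$, and put $\xi=2\sigma x+\gamma t/(2\sigma)$. Then
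\[
q^{(1)}=\frac{4\sigma\,a\,b^\dagger}{|a|^2e^{\xi}+|b|^2e^{-\xi}},\qquad
\varepsilon_1^2=\|q_0\|^2-\frac{4\sigma|b|^2}{|a|^2+|b|^2}.
\]
To first order in $q_0$, the function $q^{(1)}(0)$ is the orthogonal projection of $q_0$ on $e^{-2\sigma x}$.

\textbf{b) Imaginary eigenvalues.} For $\mu_k=i\sigma k^p$ with $\sigma>0$ and real $p\ne0$, condition (1.2) holds exactly when $|p|\le1$.

Take $p=1$, $\delta=\sigma m$ and $N\ge m$. On the line $z=2\sigma\zeta$, $\re\zeta=m/2$, we have $|\zeta-k|=|\zeta+k-m|$. The product telescopes:
\[
|B_N(z)|=\prod_{j=0}^{m-1}\frac{|\zeta-j|}{|\zeta+N-j|}\le\Big(\frac{2|\zeta|}N\Big)^m.
\]
So $\beta_N\le(\sigma N)^{-m}$. For every $m$ and all compactly supported $C^m$ data, the solitons built on $i\sigma,2i\sigma,\dots,Ni\sigma$ therefore satisfy
\[
\sup_{t\ge0}\|q(t)-q^{(N)}(t)\|=O(N^{-m}).
\]
By Theorem 3(b), no eigenvalues prescribed in advance give a better order uniformly on bounded sets of such data.

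\section{Conclusion}

With the norming constants (4.5), the $N$-soliton formula represents every solution of the CNKG equation with square-integrable data on a half-line. Condition (1.2) describes exactly which sequences of eigenvalues suffice, and the simple imaginary eigenvalues used in [1] already give the optimal rate. The results concern the time direction $\gamma t\ge0$ and convergence on half-lines. We make no claim about the opposite time direction or about convergence in $L^2(\mathbb R)$.

\end{document}
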